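# On the Sign-Change Problem for Linear Partial Differential Equations with Constant Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a real polynomial $P$ in $n$ variables, the Sign-Change Problem asks whether there is a radius $r$ such that every real solution of $P(\partial)u=0$ takes both signs within distance $r$ of each point of its support. We solve this problem for every $P$, with no ellipticity or growth hypothesis. Such a radius exists if and only if the complex zeros of $P$ lie at a positive distance $a$ from $\mathbb R^n$. The critical radius then lies between $\pi/(2a)$ and $C/a$, where $C$ depends only on $n$ and the degree of $P$. The same condition characterises the polynomials that divide the Laplace transform of a non-zero, non-negative test function. It is strictly stronger than the absence of real zeros, even for hypoelliptic equations. The proof combines semi-algebraic geometry with Legendre duality for log-concave measures.

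## 1 Introduction

Let $P$ be a real polynomial of degree $m\ge1$ in $n$ variables, and write $\partial=(\partial_1,\dots,\partial_n)$. The equation
$$P(\partial)u=0$$
has the solution $e^{\zeta\cdot x}$ for each complex zero $\zeta$ of $P$. A real zero gives a positive solution, while any other zero gives an oscillating one. When $n=1$, positive solutions exist on arbitrarily long intervals exactly when $P$ has a real root. Real-root criteria of this kind also underlie the oscillation theory of delay equations [7].

In several variables the model is the Helmholtz equation $\Delta u+\lambda u=0$, whose non-zero solutions change sign in every ball of radius $C/\sqrt\lambda$. Kondrat'ev and Eidel'man identified a class of elliptic equations whose solutions cannot be non-negative on a large ball without vanishing [10]; see also [11]. Related bounds for sums of Laplace eigenfunctions appear in [4, 12, 18].

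For *difference* equations the dual question has a complete answer. Extending a theorem of Poincaré [16], Handelman [8] showed that a real polynomial divides a non-zero polynomial with non-negative coefficients exactly when none of its restrictions to faces of the Newton polytope, including the whole polytope, has a zero in the open positive orthant. See [6] for modules. To our knowledge, no corresponding criterion was known for general differential equations.

To state the problem, let $\rho(P)$ be the supremum of those $r$ for which some non-negative distributional solution on the open ball $B(0,r)$ has the origin in its support. The *Sign-Change Problem* is to determine when $\rho(P)$ is finite, and how large it is. Our main result is that
$$\frac{\pi}{2\,a(P)}\le\rho(P)\le\frac{C(n,m)}{a(P)},\qquad\text{where}\quad a(P)=\inf\{|\operatorname{Im}\zeta|:\zeta\in\mathbb C^n,\ P(\zeta)=0\}.$$
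In particular, $\rho(P)$ is finite exactly when $a(P)>0$.

The lower bound is immediate. For the upper bound we construct a compactly supported function $\psi$ on which the adjoint $P(-\partial)$ has a single sign. Pairing solutions with such a function is a standard device; see, e.g., [4, §4]. The difficulty lies in the construction, because the zeros of $P$ may stay within bounded distance of a curved, singular and unbounded subset of $\mathbb R^n$. We take $\psi$ log-concave, with a shape adapted to these zeros.

The distinction between $a(P)>0$ and the absence of real zeros is visible even for solutions on the whole space. We shall see that $\partial_1^2\partial_2^2u+u=0$ has a strictly positive solution on $\mathbb R^2$, although its symbol is at least $1$ at every real point.

## 2 Mathematical Background

### 2.1 Convex Functions

We write
$$\delta_vf(x)=f(x+v)+f(x-v)-2f(x).$$
Symmetric matrices, and distributions with values in them, are compared in the positive semi-definite order. A continuous function on an open set is locally convex if and only if its distributional Hessian is non-negative, in which case the Hessian is a Radon measure. For this and for Legendre duality we use only standard facts; see [17] for the latter.

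Following [21], a convex function $\Phi$ *controls* $f$ if $\Phi+f$ and $\Phi-f$ are both convex. In that case $|\delta_vf|\le\delta_v\Phi$. We call a symmetric matrix-valued distribution $\mu$ on $\mathbb R^n$ *$L$-dominated* if $\mu\le D^2\Phi$ for some convex $L$-Lipschitz function $\Phi$. The constants $L$ add when distributions are added.

**Lemma 1.** *The $L$-dominated distributions form a closed convex set. Consequently:*

1. *An increasing limit of non-negative $L$-dominated measures is $L$-dominated.*
2. *If $\mu_q$, for $q\in[-1,1]$, are non-negative $L$-dominated measures depending measurably on $q$, then $\int_{-1}^1\mu_q\,dq$ is $2L$-dominated.*

*Proof.* By the Arzelà–Ascoli theorem, the convex $L$-Lipschitz functions vanishing at $0$ form a compact convex set under locally uniform convergence. The set in question is therefore the sum of a compact convex set of Hessians and the closed cone of non-positive distributions. So it is closed and convex.

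Its non-negative members have uniformly bounded mass on each compact set. This gives (1), and shows that the integral in (2) is a Radon measure. By the Hahn–Banach theorem a closed convex set contains the averages of its members, which gives (2). ∎

### 2.2 Laplace Transforms of Log-Concave Measures

The next lemma replaces a convex function by a smooth one whose derivatives are bounded in its own Hessian metric. Using the logarithmic Laplace transform for this purpose is the idea behind the entropic barrier of Bubeck and Eldan [3].

**Lemma 2.** *Let $\Phi:\mathbb R^n\to\mathbb R$ be convex and $L$-Lipschitz. There is a smooth function $\Lambda$ with positive definite Hessian and $|\nabla\Lambda|\le L+1$ such that the norms $|v|_\xi=(v^TD^2\Lambda(\xi)v)^{1/2}$ satisfy, for all $\xi,v\in\mathbb R^n$:*

- *(a) $|\partial_v^k\Lambda(\xi)|\le C_k|v|_\xi^k$ for every $k\ge2$;*
- *(b) $\delta_v\Phi(\xi)\le2$ whenever $|v|_\xi\le c_0$;*
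- *(c) $|v|_\xi\ge c_0|v|/(1+|\xi|)$.*

*Here $c_0>0$ depends only on $n$, and $C_k$ only on $n$ and $k$.*

*Proof.* Put $\Phi_1(\xi)=\Phi(\xi)+|\xi|$ and let
$$h_0(x)=\sup_\xi\,\bigl(\xi\cdot x-\Phi_1(\xi)\bigr).$$
This function is bounded below and equals $+\infty$ for $|x|>L+1$. It is bounded above on the unit ball centred at any subgradient of $\Phi$ at $0$. Hence
$$\Lambda(\xi)=\log\int e^{\xi\cdot x-h_0(x)}\,dx$$
is finite and smooth. Let $\mu_\xi$ be the probability measure with density proportional to the integrand. Then $\nabla\Lambda(\xi)$ is the mean of $\mu_\xi$, so $|\nabla\Lambda|\le L+1$. Moreover $\partial_v^k\Lambda(\xi)$ is the $k$-th cumulant of $v\cdot x$ under $\mu_\xi$.

Fix $\xi$ and a subgradient $x_0$ of $\Phi_1$ at $\xi$. The function
$$E(x)=h_0(x)-\xi\cdot x+\Phi_1(\xi)$$
is convex and non-negative, and vanishes at $x_0$. The set $S=\{E\le1\}$ is compact and convex with non-empty interior. By John's theorem there is a Euclidean norm $\|\cdot\|$ for which $S$ contains a ball of radius $1$ and lies in the concentric ball of radius $n$. Thus $\|x-x_0\|\le2n$ on $S$, and convexity gives
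$$E(x)\ge\frac{\|x-x_0\|}{2n}-1\qquad\text{for all }x.\tag{1}$$

Work in coordinates orthonormal for $\|\cdot\|$. The density of $\mu_\xi$ is proportional to $e^{-E}$. It is therefore at least $c$ on a unit ball, and at most $Ce^{-\|x-x_0\|/(2n)}$ everywhere, with constants depending only on $n$. Let $\|\cdot\|_*$ be the dual norm. The variance $|v|_\xi^2$ of $v\cdot x$ is then comparable to $\|v\|_*^2$, and its $k$-th central moment is $O(\|v\|_*^k)$. This proves (a).

If $\|v\|_*\le1/(2n)$, then Legendre duality and (1) give
$$\Phi_1(\xi+v)-\Phi_1(\xi)-v\cdot x_0=\sup_x\,\bigl(v\cdot(x-x_0)-E(x)\bigr)\le1.$$
Adding the same inequality for $-v$, we get $\delta_v\Phi_1(\xi)\le2$ whenever $|v|_\xi\le c_0$, for a suitable $c_0$. This implies (b). It also implies $2|v|-2|\xi|\le2$ for such $v$, and (c) follows by homogeneity. ∎

### 2.3 Growth of Polynomials

In this subsection $c$ and $C$ are positive constants depending only on $n$ and $m$. We use a variant of Hörmander's weight function $\widetilde P(\xi,t)$ [9].

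**Lemma 3.** *Suppose that $a(P)\ge1$. There are a number $A>0$ and $1$-Lipschitz functions $F_1,\dots,F_m$ on $\mathbb R^n$ such that $F_j\ge c$ and*
$$A\prod_{j=1}^mF_j(\xi)\le|P(\xi)|\le CA\prod_{j=1}^mF_j(\xi)\qquad(\xi\in\mathbb R^n).$$

*Proof.* Let
$$A_k(\xi)=\sum_{|\alpha|=k}|\partial^\alpha P(\xi)|,\qquad\widetilde P(\xi,t)=\max_{0\le k\le m}A_k(\xi)\,t^k.$$
Then $A=A_m$ is a positive constant, and $A_0=|P|>0$. As a function of $\log t$, the function $\log\widetilde P$ is convex and piecewise linear, with integer slopes running from $0$ to $m$. Hence there are unique numbers $0<r_1(\xi)\le\dots\le r_m(\xi)$ such that
$$\widetilde P(\xi,t)=A\prod_j\max(t,r_j(\xi))\qquad(t>0).$$
Letting $t\to0$ gives $|P|=A\prod_jr_j$.

For $w\in\mathbb C^n$ with $|w|\le1/2$, the polynomial $\tau\mapsto P(\xi+\tau w)$ has no zero with $|\tau|<2$. Factoring it gives $|P(\xi+w)|\le(3/2)^m|P(\xi)|$. Cauchy's estimates now give $A_k\le CA_0$. Since $r_1$ is the least of the numbers $(A_0/A_k)^{1/k}$, with $k\ge 1$ and $A_k\ne0$, we have $r_1\ge c$.

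Let $s=|\xi-\eta|>0$. By Taylor's formula, $\widetilde P(\xi,t)$ and $\widetilde P(\eta,t)$ agree within a factor $C$ for all $t\ge s$. For $0\le k\le m$ we have
$$\inf_{t\ge s}t^{-k}\widetilde P(\xi,t)=A\prod_{j>k}\max(s,r_j(\xi)),$$
the infimum being attained at $t=\max(s,r_k(\xi))$, where $r_0=0$. Dividing consecutive instances of this identity shows that $\max(s,r_j(\xi))$ and $\max(s,r_j(\eta))$ agree within a constant factor. Therefore
$$r_j(\xi)\le C\bigl(r_j(\eta)+|\xi-\eta|\bigr).$$
The functions
$$F_j(\xi)=\inf_{\eta\in\mathbb R^n}\bigl(r_j(\eta)+|\xi-\eta|\bigr)$$
are $1$-Lipschitz and satisfy $r_j/C\le F_j\le r_j$. The lemma follows. ∎

## 3 Semi-Algebraic Sets and Functions

A subset of $\mathbb R^k$ has *complexity at most $\kappa$* if $k\le\kappa$ and the set is a Boolean combination of at most $\kappa$ polynomial sign conditions of degree at most $\kappa$. The coefficients may be arbitrary real numbers. The complexity of a map is that of its graph.

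We use quantifier elimination, semi-algebraic choice and $C^2$ cell decomposition [2, 5]. Each holds with parameters, so the complexity of its output is bounded in terms of that of its input. In this section $O(1)$ and $C$ denote bounds depending only on the complexity of the data.

We also need the following consequence of Kurdyka's decomposition into quasi-convex cells [13]. The version with parameters, which gives the uniformity, is in [14]; see also [20, §3.1.3].

**Theorem 4 (Kurdyka; Kurdyka–Parusiński).** *Let $\tau$ be a $C^1$ semi-algebraic function on an open set $O\subseteq\mathbb R^k$, with partial derivatives bounded by $1$ in modulus. Up to a set of dimension less than $k$, the set $O$ is a disjoint union of $O(1)$ open sets of complexity $O(1)$, on each of which $\tau$ is $C$-Lipschitz.*

On each piece $O'$, the function $\tau$ agrees with
$$\theta(x)=\inf_{y\in O'}\bigl(\tau(y)+C|x-y|\bigr),$$
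which is $C$-Lipschitz on all of $\mathbb R^k$ and has complexity $O(1)$.

For a matrix $X$, put $\operatorname{abs}(X)=(X^TX)^{1/2}$. Our application needs part (B) of the next proposition, with a uniform constant. Part (A) makes the induction work. The choice of nearly maximising sections in Step 2 adapts a device from proofs of the Yomdin–Gromov parametrisation theorem; see [15].

**Proposition 5.** *For every $n$ the following hold.*

- *(A$_n$) If $b:\mathbb R^n\to[-1,1]^N$ is semi-algebraic, then $\operatorname{abs}(Db)\,dx$ is $C$-dominated. Here $Db$ is the pointwise derivative, which exists almost everywhere.*
- *(B$_n$) Every $1$-Lipschitz semi-algebraic function $f:\mathbb R^n\to\mathbb R$ is controlled by a $C$-Lipschitz convex function.*

*Proof.* We use induction on $n$, for all complexities at once. The case $n=0$ is trivial. Assume (A$_{n-1}$) and (B$_{n-1}$), and write $x=(x',t)$ and $v=(v',v_n)$.

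*Proof of (A$_n$).* Up to a null set, $\mathbb R^n$ is a union of $O(1)$ open sets $U$ on which $b$ is $C^2$ and either $Db=0$ or one fixed entry of $Db$ is non-zero and largest in modulus. It suffices to treat one set of the second kind. After permuting coordinates and subdividing, we may assume that this entry is $\partial_tb_1$ and that the fibres of $U$ in the $t$-direction are intervals. On $U$ put
$$\sigma=|\partial_tb_1|,\qquad\nu=\frac{\nabla b_1}{\partial_tb_1}=(\nu',1).$$
The entries of $\nu$ lie in $[-1,1]$.

*Step 1: the measure $\mathbf 1_U\,\sigma\,\nu\nu^T\,dx$ is $C$-dominated.*

For $q\in[-1,1]$, the level set $U\cap\{b_1=q\}$ is the graph of a $C^2$ function $\tau_q$ on an open set $O_q\subseteq\mathbb R^{n-1}$, and $\nabla\tau_q=-\nu'$. Its complexity is bounded independently of $q$. Define a matrix-valued measure by
$$\mu_q(\chi)=\int_{O_q}(\chi\,\nu\nu^T)(x',\tau_q(x'))\,dx'.$$

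Apply Theorem 4 to $\tau_q$. Let $O'$ be one of the pieces and $\theta$ the associated Lipschitz extension. By (B$_{n-1}$), a $C$-Lipschitz convex function $\Psi$ controls $\theta$. The function
$$G(x',t)=\Psi(x')+(t-\theta(x'))_+=\max(\Psi,\ \Psi-\theta+t)$$
is convex and $C$-Lipschitz. On $O'\times\mathbb R$ its Hessian is
$$\mu_q+\operatorname{diag}\bigl(D^2\Psi-\mathbf 1_{\{t>\theta\}}D^2\theta,\ 0\bigr).$$
The second term is non-negative, since $D^2\Psi\ge0$ and $D^2\Psi\ge D^2\theta$. Outside $O'\times\mathbb R$ we have $D^2G\ge0$. Summing over the pieces shows that $\mu_q$ is $C$-dominated.

The substitution $q=b_1(x',t)$ gives
$$\int_{-1}^1\mu_q\,dq=\mathbf 1_U\,\sigma\,\nu\nu^T\,dx,$$
and Lemma 1 completes this step.

*Step 2: the directions tangent to the level sets.*

For $x\in U$ define $T_xv'=Db(x)(v',-\nu'\cdot v')$. Then
$$Db(x)v=(\nu\cdot v)\,\partial_tb+T_xv'.$$
We have $|\partial_tb|\le\sqrt N\sigma$ and $\sigma|\nu\cdot v|=|\nabla b_1\cdot v|\le|Db(x)v|$. Hence, for every $v=(v',v_n)$,
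$$|T_xv'|\le(1+\sqrt N)\,|Db(x)v|,\qquad|Db(x)v|\le\sqrt N\,\sigma|\nu\cdot v|+|T_xv'|.\tag{2}$$

Fix $K>0$. Let $U_K$ be the subset of $U$ on which $\sigma\le K$, and let $U'$ be its projection to $\mathbb R^{n-1}$. Their complexities are bounded independently of $K$.

For $x'\in U'$, consider all rows of all the matrices $T_{(x',t)}$ with $(x',t)\in U_K$. They form a bounded set. Choose among them a basis of their span whose volume is at least half the supremum over such bases. By Cramer's rule, every row is a combination of this basis with coefficients in $[-2,2]$. So the fibre of $U_K$ over $x'$ contains points $t_1,\dots,t_{n-1}$, possibly repeated, such that
$$|T_{(x',t)}v'|\le2\sqrt N\sum_k|T_{(x',t_k)}v'|\tag{3}$$
for every $t$ in that fibre and every $v'$. This is a first-order condition. We may therefore take the $t_k$ to be semi-algebraic functions of $x'$, of complexity $O(1)$.

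Define $\tilde b(x')=\bigl(b(x',t_k(x'))\bigr)_{k<n}$ on $U'$, and $\tilde b=0$ elsewhere. For almost every $x'\in U'$, the vector $D\tilde b(x')v'$ has blocks
$$Db(x',t_k)\,(v',\nabla t_k\cdot v').$$
The first inequality in (2) thus gives $|T_{(x',t_k)}v'|\le C|D\tilde b(x')v'|$. Together with (3) and the second inequality in (2), this yields
$$|Db(x)v|\le C\bigl(\sigma|\nu\cdot v|+|D\tilde b(x')v'|\bigr)\qquad\text{for almost every }x\in U_K\text{ and all }v.\tag{4}$$

*Step 3: taking square roots.*

At such a point $x$, define
$$Jv=(v',\nu\cdot v),\qquad X=J^{-T}\operatorname{abs}(Db)\,J^{-1},\qquad Y=\operatorname{diag}(\operatorname{abs}(D\tilde b),\sigma).$$
Both $J$ and $J^{-1}$ have norm $O(1)$. By (4), $|Xw|\le C|Yw|$ for all $w$, that is, $X^2\le C^2Y^2$. The square root is operator monotone [1], so $X\le CY$. Equivalently,
$$\operatorname{abs}(Db)\le C\bigl(\sigma\,\nu\nu^T+\operatorname{diag}(\operatorname{abs}(D\tilde b),0)\bigr).$$
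The first term is $C$-dominated by Step 1. The second is $C$-dominated by (A$_{n-1}$), using a convex function of $x'$ alone. Hence $\mathbf 1_{U_K}\operatorname{abs}(Db)\,dx$ is $C$-dominated, with $C$ independent of $K$. Letting $K\to\infty$ and applying Lemma 1 proves (A$_n$).

*Proof of (B$_n$).* Let $Z$ be a closed semi-algebraic null set, of complexity $O(1)$, outside which $f$ is $C^2$. Apply (A$_n$) to the map equal to $\nabla f$ outside $Z$ and to $0$ on $Z$. Since $\operatorname{abs}(D^2f)\ge\pm D^2f$, we obtain a $C$-Lipschitz convex function $\Phi_1$ such that $\Phi_1\pm f$ are locally convex outside $Z$.

Split the $(n-1)$-dimensional part of $Z$ according to which coordinate of the unit normal is largest in modulus. Apply cell decomposition in that coordinate direction, followed by Theorem 4. This covers $Z$, apart from a set $Z'$ of dimension at most $n-2$, by $O(1)$ graphs of $C$-Lipschitz functions of complexity $O(1)$ over coordinate hyperplanes.

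Consider one such graph, say $t=\theta(x')$. Put $F=t-\theta(x')$ and $g=f(x',\theta(x'))$, so that $|f-g|\le|F|$. By (B$_{n-1}$), there are $C$-Lipschitz convex functions $\Psi$ and $\Psi'$ controlling $\theta$ and $g$ respectively. Then
$$\Phi_\theta=|F|+\Psi+\Psi'$$
is convex. At a point $x$ of the graph we have $F(x)=0$, and so
$$|\delta_vf(x)|\le|\delta_vg(x)|+\delta_v|F|(x)\le\delta_v\Phi_\theta(x).\tag{5}$$

Let $\Phi=\Phi_1+\sum_\theta\Phi_\theta$. Almost every line in a given direction avoids $Z'$ and meets $Z$ in finitely many points. On such a line, $\Phi\pm f$ is convex between consecutive points of $Z$. By (5), its derivative cannot jump downwards at those points. So $\Phi\pm f$ is convex on the line, and by continuity on every line. ∎

**Corollary 6.** *Suppose that $a(P)\ge1$. There is a convex $C$-Lipschitz function $\Phi$ on $\mathbb R^n$ such that*
$$|P(\xi+v)|\le C\bigl(1+\delta_v\Phi(\xi)\bigr)^m|P(\xi)|\qquad(\xi,v\in\mathbb R^n),$$
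*where $C$ depends only on $n$ and $m$.*

*Proof.* The functions $F_j$ constructed in Lemma 3 are defined by first-order formulas in the coefficients of $P$. Their complexity is therefore bounded in terms of $n$ and $m$. Let $\Phi$ be the sum of the control functions given by Proposition 5. Since $F_j\ge c>0$,
$$F_j(\xi+v)\le2F_j(\xi)+\delta_vF_j(\xi)\le\bigl(2+c^{-1}\delta_v\Phi(\xi)\bigr)F_j(\xi).$$
Multiply over $j$ and use Lemma 3. ∎

## 4 The Sign-Change Problem

Recall that $\rho(P)$ is the supremum of the radii of balls carrying a non-negative solution whose support contains the centre. Thus, if $r>\rho(P)$ and $u$ is a real solution on $B(x,r)$ with $x\in\operatorname{supp}u$, then neither $u$ nor $-u$ is non-negative.

The condition on the support cannot be omitted. For example, $\cos(x_1)\,\delta(x_2-s)$ solves $\partial_1^2u+u=0$, and is non-negative on any disc about the origin whose radius exceeds $s>0$ by sufficiently little.

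Let $\mathcal W$ be the group of signed permutation matrices, and put $P^{\mathcal W}(\xi)=\prod_{O\in\mathcal W}P(O\xi)$. We can now state the main theorem in full.

**Theorem 7.** *Let $P$ be a real polynomial of degree $m\ge1$ in $n$ variables. The following are equivalent:*

1. *$a(P)>0$.*
2. *$\rho(P)<\infty$.*
3. *There is a non-zero, non-negative $\varphi\in C_c^\infty(\mathbb R^n)$ whose Laplace transform $\int\varphi(x)e^{\zeta\cdot x}\,dx$ is divisible by $P(\zeta)$ in the ring of entire functions.*
4. *The equation $P^{\mathcal W}(\partial)u=0$ has no non-zero, non-negative solution on $\mathbb R^n$.*

*When these conditions hold,*
$$\frac{\pi}{2\,a(P)}\le\rho(P)\le\frac{C}{a(P)},$$
*where $C$ depends only on $n$ and $m$.*

We begin with the construction of the test function.

**Lemma 8.** *Suppose that $a(P)\ge1$ and $P>0$ on $\mathbb R^n$. There is a function $\psi\in C_c^\infty(B(0,C))$, where $C$ depends only on $n$ and $m$, such that $P(-\partial)\psi$ is non-negative everywhere and positive at the origin.*

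*Proof.* Take $\Phi$ from Corollary 6, and then $\Lambda$ from Lemma 2. The map $\nabla\Lambda$ is a diffeomorphism from $\mathbb R^n$ onto an open set $\Omega\subseteq B(0,C)$. Define $h$ on $\Omega$ by
$$h(\nabla\Lambda(\xi))=\xi\cdot\nabla\Lambda(\xi)-\Lambda(\xi).$$
Then $\nabla h$ is the inverse of $\nabla\Lambda$, and $|\nabla h(x)|\to\infty$ as $x$ approaches $\partial\Omega$. Differentiating $s\mapsto h(\nabla\Lambda(s\xi))$ and using Lemma 2(c) gives
$$h(\nabla\Lambda(\xi))+\Lambda(0)=\int_0^1s\,|\xi|_{s\xi}^2\,ds\ge c_0^2\int_0^1\frac{s|\xi|^2}{(1+s|\xi|)^2}\,ds\ge c_0^2\bigl(\log(1+|\xi|)-1\bigr).\tag{6}$$

For a parameter $M\ge1$, define
$$\psi_0(x)=\begin{cases}\exp(-Mh(x/M))&x\in M\Omega,\\0&\text{otherwise.}\end{cases}$$

Fix $x_0\in M\Omega$, and put $\xi=\nabla h(x_0/M)$ and $S=D^2\Lambda(\xi)^{-1/2}$. Then $|Sw|_\xi=|w|$ for all $w$. The function $\lambda(w)=\Lambda(\xi+Sw)$ has Hessian $I$ at $0$. By Lemma 2(a) and polarisation, its derivatives at $0$ of orders $2,\dots,m$ are bounded by $C$.

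For small $y$, let
$$r(y)=h(x_0/M+S^{-1}y)-h(x_0/M)-\xi\cdot S^{-1}y.$$
We have $r(0)=0$ and $\nabla r(0)=0$. Moreover $\nabla r$ is the local inverse of $w\mapsto\nabla\lambda(w)-\nabla\lambda(0)$, whose derivative at $0$ is the identity. The derivatives of $r$ at $0$ of orders $2,\dots,m$ are thus universal polynomials in those of $\lambda$, and are bounded by $C$.

Set $E_M(y)=\exp(-Mr(y/M))$. A derivative of order $k$ of $Mr(y/M)$ at $0$ vanishes if $k=1$, and is $O(M^{1-k})$ if $2\le k\le m$. Hence
$$E_M(0)=1,\qquad|\partial^\alpha E_M(0)|\le C/M\quad(1\le|\alpha|\le m).\tag{7}$$
For small $z$ we have $\psi_0(x_0+z)=\psi_0(x_0)\,e^{-\xi\cdot z}E_M(Sz)$. Therefore, for every polynomial $Q$,
$$Q(-\partial)\psi_0(x_0)=\psi_0(x_0)\,\bigl[Q(\xi-S\partial_y)E_M\bigr](0).\tag{8}$$

First take $Q=P$. By Lemma 2(b) and Corollary 6, we have $|P(\xi+Sw)|\le CP(\xi)$ for real $w$ with $|w|\le c_0$. So every coefficient of the polynomial $w\mapsto P(\xi+Sw)$ has modulus at most $CP(\xi)$. Its constant term is $P(\xi)$. By (7) and (8),
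$$P(-\partial)\psi_0(x_0)\ge(1-C/M)\,P(\xi)\,\psi_0(x_0).\tag{9}$$

Next take $Q$ to be a monomial of degree at most $m$. Lemma 2(c) gives $\|S\|\le(1+|\xi|)/c_0$. By (6), (7) and (8), for $|\alpha|\le m$,
$$|\partial^\alpha\psi_0(x_0)|\le C(1+|\xi|)^m\psi_0(x_0)\le C'(1+|\xi|)^{m-c_0^2M},\tag{10}$$
where $C'$ is independent of $x_0$.

Now choose $M$, in terms of $n$ and $m$ only, so that $C/M\le1/2$ in (9) and $c_0^2M>m$. By (10), $\psi_0$ and its derivatives up to order $m$ tend to zero at the boundary of $M\Omega$. Thus $\psi_0\in C^m(\mathbb R^n)$. By (9), $P(-\partial)\psi_0$ is positive on $M\Omega$, and it is zero elsewhere.

Translate $\psi_0$ so that a point of $M\Omega$ moves to the origin. Then convolve with a non-negative mollifier that is supported in the unit ball and positive at $0$. The result is the required $\psi$. ∎

The second lemma goes in the opposite direction. It assembles a positive solution from exponentials whose imaginary parts tend to zero.

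**Lemma 9.** *Suppose that $a(P)=0$. Let $Q$ be a real polynomial that vanishes at $O\zeta$ whenever $P(\zeta)=0$ and $O\in\mathcal W$. Then $Q(\partial)u=0$ has a strictly positive continuous solution on $\mathbb R^n$.*

*Proof.* If $P$ has a real zero $\xi$, take $u=e^{\xi\cdot x}$. Otherwise $P$ has zeros $\xi_k+i\eta_k$ with $0\ne\eta_k\to0$ and $|\xi_k|\to\infty$. Put $R_k=1/|\eta_k|$. Passing to a subsequence, we may assume that $R_k$ and $|\xi_k|$ increase, that $R_k\ge2n(k+1)$, and that
$$2^{-k-2}e^{|\xi_{k+1}|s/(2n)}>k\,|\mathcal W|\,e^{|\xi_k|s}\qquad(s\ge1).\tag{11}$$

Each function
$$v_k(x)=\sum_{O\in\mathcal W}e^{O\xi_k\cdot x}\cos(O\eta_k\cdot x)$$
solves $Q(\partial)v_k=0$ and satisfies $|v_k(x)|\le|\mathcal W|e^{|\xi_k||x|}$. Since $\max_OO\xi\cdot x\ge|\xi||x|/n$ and $\cos1>1/2$, we also have
$$v_k(x)\ge\tfrac12e^{|\xi_k||x|/n}\qquad(|x|\le R_k).$$

Let
$$u=\sum_{k\ge1}2^{-k}e^{-k|\xi_k|}\,v_k.$$
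The $k$-th term has modulus at most $|\mathcal W|2^{-k}$ on $B(0,k)$. The series therefore converges locally uniformly to a solution.

For $|x|\le R_1$ every term is positive. Suppose that $R_k<|x|\le R_{k+1}$. Then every term of index greater than $k$ is positive, and the term of index $k+1$ is at least
$$2^{-k-2}e^{|\xi_{k+1}|(|x|/n-k-1)}\ge2^{-k-2}e^{|\xi_{k+1}||x|/(2n)}.$$
By (11), this exceeds the sum of the moduli of the first $k$ terms. Hence $u>0$ everywhere. ∎

*Proof of Theorem 7.* If $P(\xi+i\eta)=0$, then $e^{\xi\cdot x}\cos(\eta\cdot x)$ is a solution that is positive for $|x|<\pi/(2|\eta|)$. This proves the lower bound, and shows that (2) implies (1).

Assume (1), and write $a=a(P)$. Replacing $P(\xi)$ by $P(a\xi)$ makes $a(P)=1$ and multiplies $\rho(P)$ by $a$. It does not affect (3). Since $P$ has no real zero, we may also assume that $P>0$ on $\mathbb R^n$. Take $\psi$ from Lemma 8 and put $\varphi=P(-\partial)\psi$.

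A non-negative solution $u$ on $B(0,r)$ is a Radon measure. If $r>C$, then
$$\int\varphi\,du=\langle P(\partial)u,\psi\rangle=0.$$
As $\varphi\ge0$ and $\varphi(0)>0$, the measure $u$ vanishes near the origin. This proves (2) and the upper bound. The Laplace transform of $\varphi$ is $P$ times that of $\psi$, which proves (3).

Assume (3), with $\varphi$ supported in $B(0,r)$. If $P(\xi+i\eta)=0$, then
$$\int\varphi(x)\,e^{\xi\cdot x}\cos(\eta\cdot x)\,dx=0.$$
This is impossible when $|\eta|<\pi/(2r)$, so (1) holds.

Finally, $a(P^{\mathcal W})=a(P)$. If (1) holds, then $\rho(P^{\mathcal W})$ is finite. A non-negative solution of $P^{\mathcal W}(\partial)u=0$ on $\mathbb R^n$ then vanishes near every point, which gives (4). If (1) fails, Lemma 9 with $Q=P^{\mathcal W}$ shows that (4) fails. ∎

For elliptic $P$, the zeros satisfy $|\operatorname{Im}\zeta|\ge c|\zeta|-C$ with constants depending on $P$. In that case condition (1) just says that $P$ has no real zero. The next corollary shows that this simplification fails in general.

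**Corollary 10.**

1. *If the complex zero set of $P$ is invariant under $\mathcal W$, then $P(\partial)u=0$ has a non-zero, non-negative solution on $\mathbb R^n$ if and only if $a(P)=0$.*
2. *The equation $\partial_1^2\partial_2^2u+u=0$ has a strictly positive solution on $\mathbb R^2$.*
3. *There is a real polynomial $Q\ge1$ on $\mathbb R^2$ such that $Q(\partial)$ is hypoelliptic and $Q(\partial)u=0$ has a strictly positive solution on $\mathbb R^2$.*
4. *For polynomials with rational coefficients, finiteness of $\rho(P)$ is decidable.*

*Proof.* Part (1) follows from Theorem 7 and Lemma 9 with $Q=P$.

For (2), the polynomial $\xi_1^2\xi_2^2+1$ is $\mathcal W$-invariant and vanishes at $(i/s,s)$ for every $s>0$. Apply Lemma 9.

For (3), take $P=(\xi_1-\xi_2^2)^2+1$. It vanishes at
$$\Bigl(s^2-\frac1{4s^2},\ s-\frac i{2s}\Bigr)$$
for every $s>0$, so $a(P)=0$. The operator $P(\partial)$ is the product of the two operators $\partial_1-\partial_2^2\pm i$, which are hypoelliptic [9, §11.1]. Hence $Q=P^{\mathcal W}$ is hypoelliptic too, and Lemma 9 applies.

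For (4), the condition $a(P)>0$ is the first-order sentence
$$\exists a>0\ \ \forall\xi,\eta\in\mathbb R^n\ \bigl(|\eta|^2<a^2\Rightarrow P(\xi+i\eta)\ne0\bigr),$$
which Tarski's procedure decides [19]. ∎

## 5 Conclusion

The Sign-Change Problem for a scalar equation with real constant coefficients is governed by a single number, the distance from the complex zeros of the symbol to real space. This distance determines the critical radius up to a factor depending only on the dimension and the order. Its positivity also characterises the polynomial divisors of Laplace transforms of non-negative test functions, giving a continuous counterpart of the theorems of Poincaré and Handelman.

Our argument gives no useful numerical value for $C(n,m)$, and it does not treat systems. It also leaves open which individual equations have a non-zero, non-negative solution on all of $\mathbb R^n$ when $a(P)=0$ and the zero set is not symmetric. The construction in Lemma 9 uses the directions in which the zeros approach real space, and the number $a(P)$ does not record them.
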